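\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}[1]{{\mathbb P}^{#1}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\prfend}{\hfill\rule{6pt}{6pt}\par\medskip}

\begin{document}

\title{Betti numbers of fat points in a hyperplane:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z'\subset\pr d$ be a scheme of fat points supported in a hyperplane.
A theorem of Fatabbi, Harbourne and Lorenzini expresses the Poincar\'e
polynomial of $Z'$ through those of a chain of fat point schemes in the
hyperplane, under a containment hypothesis which is automatic in
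characteristic 0. In this paper we prove their formula in characteristic 0
using one long exact sequence and Cartan's identity. In arbitrary
characteristic the same argument gives an exact formula, and hence a
necessary and sufficient condition for theirs to hold. The containment
hypothesis is not sufficient: we show that the theorem as originally stated
is false in every positive characteristic.
\end{abstract}

\section{Introduction}\label{intro}

Let $K$ be an algebraically closed field, let $R=K[x_1,\ldots,x_d]$ and let
$R'=R[x_0]$. Fix distinct points $q_1,\ldots,q_r$ of the hyperplane
$\pr{d-1}=\{x_0=0\}$ of $\pr d$, and multiplicities $m_1,\ldots,m_r\ge0$
with maximum $m$. We wish to resolve the ideal $I(Z')\subset R'$ of
$Z'=m_1q_1+\cdots+m_rq_r\subset\pr d$. For each integer $i\le m$ put
$$Z_i=\sum_l\max\{m_l-m+i,\,0\}\,q_l\subset\pr{d-1},
\qquad I_i=I(Z_i)\subset R.$$
Thus $I_i\subset I_{i-1}$, and $I_i=R$ for $i\le0$. The Poincar\'e
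polynomial of a subscheme $W$ of a projective space with coordinate ring $A$
is
$$P(W)=\sum_{j,t}\dim_K\Tor^A_j(I(W),K)_t\;X^jT^t,$$
where the subscript $t$ denotes the component of degree $t$.

The main theorem of Fatabbi, Harbourne and Lorenzini
\cite[Theorem 1.1]{FHL} asserts, in any characteristic, that
\begin{equation}\label{formula}
P(Z')=(1+XT)\sum_{i=1}^mT^{m-i}P(Z_i)+T^m
\end{equation}
provided that
\begin{equation}\label{contain}
I_i\subset R_1I_{i-1}\quad\hbox{for }1\le i\le m.
\end{equation}
We give a short proof of this in characteristic 0. No proof can cover the
whole statement, since it turns out to be false in positive characteristic.
What we prove there is the exact formula that replaces it.

To state our results, let $\tau_i:\Tor^R(I_i,K)\to\Tor^R(I_{i-1},K)$ be the
map induced by inclusion. Let $E_i$ be the polynomial in which the
coefficient of $X^jT^t$ is the rank of $\tau_i$ on $\Tor_j^R(I_i,K)_t$.

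\begin{thm}\label{main}
{\rm(a)} In any characteristic,
$$P(Z')=(1+XT)\sum_{i=1}^mT^{m-i}P(Z_i)+T^m-(1+X)\sum_{i=1}^mT^{m-i+1}E_i.$$
In particular, \eqref{formula} holds if and only if
$\tau_1=\cdots=\tau_m=0$.

{\rm(b)} If $\chr(K)=0$, then $\tau_1=\cdots=\tau_m=0$, so \eqref{formula}
holds for every $Z'$.
\end{thm}

\begin{thm}\label{counter}
If $\chr(K)=p>0$, there is a scheme $Z'$, with $m=2$ and $d=4p+5$, which
satisfies \eqref{contain} but not \eqref{formula}.
\end{thm}

The argument of \cite{FHL} builds a complex from $2m$ mapping cones, proves
it exact by induction on its summands, and deduces minimality from
\eqref{contain}. The gap is in the last step. Condition \eqref{contain} says
only that each $\tau_i$ vanishes on $\Tor_0$, and \cite[Corollary 2.2]{FHL},
which would extend this to all $\Tor_j$, is incorrect (see Example
\ref{gap}). That corollary is used in characteristic 0 as well.

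In characteristic 0 the gap can be filled by a later result of Ahangari
Maleki \cite[Proposition 3.5]{A}, whose proof rests on Herzog's description
of Koszul cycles by Jacobians of the maps in a minimal resolution \cite{H}.
Nguyen and Vu \cite{NV} and H\`a, Nguyen, Trung and Trung \cite{HNTT} use
such vanishing of maps of Tor to study sums $\sum_iI_iJ_{m-i}$ of products
of ideals in disjoint sets of variables, of which $I(Z')$ is an instance.
Our proof needs neither Herzog's cycles nor any resolution of $I(Z')$, and
it involves no induction. We take Koszul homology with respect to
$x_1,\ldots,x_d$ first and $x_0$ last, and read off the formula.

The proof of Theorem \ref{main} is in Section \ref{constr}, where we also
recover the resolution of \cite{FHL}. In Section \ref{appls} we check that
the applications in \cite{FHL} to coordinate points and to collinear points
remain valid in all characteristics. Theorem \ref{counter} is proved in
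Section \ref{cex}.

\section{The Construction}\label{constr}

For a graded $R$-module $M$, let
$C(M)=M\otimes_K\bigwedge(e_1,\ldots,e_d)$ be the Koszul complex, with
$\partial e_k=x_k$ and $\deg e_k=1$. Its homology is $H(M)=\Tor^R(M,K)$.

We use two lemmas. The first is known; see \cite[proof of Lemma 2.4]{FHL}
and \cite[Theorem 3.1]{FHL2}. In characteristic 0 the second is the result
of Ahangari Maleki mentioned above. We deduce it from Cartan's classical
identity, which extends to all homological degrees the use of Euler's
identity in \cite{EM} and \cite[Proposition 3.1]{FHL}. (The same homotopy
is applied to Koszul complexes in \cite[Section 8.1]{DM} and \cite{D}.)

\begin{lem}\label{decomp}
As an $R$-module, $I(Z')=\bigoplus_{i\le m}x_0^{m-i}I_i$.
\end{lem}
{\em Proof.} If $\mathfrak q\subset R$ is the ideal of $q_l$, then its ideal
in $R'$ is $(x_0)+\mathfrak qR'$, whose $m_l$th power is
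$\bigoplus_{k\ge0}x_0^k\,\mathfrak q^{\max\{m_l-k,0\}}$. Intersect over $l$
and put $k=m-i$. \prfend

\begin{lem}\label{cartan}
Let $J\subset I$ be homogeneous ideals of $R$ such that $I$ contains the
first partial derivatives of all elements of $J$. Then $H(J)_t\to H(I)_t$ is
zero whenever $t\ne0$ in $K$.
\end{lem}
{\em Proof.} Write $f_k=\partial f/\partial x_k$. Define a $K$-linear map
$D$ on $C(R)$ by $D(f\omega)=\sum_kf_k\,e_k\wedge\omega$, for a form $f$ and
$\omega=e_{k_1}\wedge\cdots\wedge e_{k_j}$. Then $D(\partial\omega)=j\omega$,
so Euler's identity and the product rule give
$$\partial D(f\omega)=(\deg f)f\omega-\sum_kf_k\,e_k\wedge\partial\omega,
\qquad
D\partial(f\omega)=jf\omega+\sum_kf_k\,e_k\wedge\partial\omega.$$
Hence $\partial D+D\partial$ is multiplication by $t$ on $C(R)_t$. A cycle
$z\in C(J)_t$ therefore equals $\partial(Dz/t)$, and $Dz\in C(I)$ by
hypothesis. \prfend

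These suffice for the main theorem.

\medskip
\noindent{\em Proof of Theorem \ref{main}.} (a) Let $H=H(I(Z'))$. The Koszul
complex of $I(Z')$ on $x_0,\ldots,x_d$ is the mapping cone of multiplication
by $x_0$ on $C(I(Z'))$, so its long exact sequence gives
\begin{equation}\label{les}
0\to\coker(x_0|H_j)\to\Tor_j^{R'}(I(Z'),K)\to\ker(x_0|H_{j-1})(-1)\to0.
\end{equation}
By Lemma \ref{decomp}, $H=\bigoplus_{i\le m}x_0^{m-i}H(I_i)$, and $x_0$ maps
summand $i$ to summand $i-1$ by $\tau_i$. For $i\le0$ the map $\tau_i$ is the
identity of $H(R)=K$. So $x_0$ has the same kernel and cokernel as its
restriction
$$\bigoplus_{i=1}^mx_0^{m-i}H(I_i)\longrightarrow
\bigoplus_{i=0}^mx_0^{m-i}H(I_i).$$
Put $Q=\sum_{i=1}^mT^{m-i}P(Z_i)$ and $E=\sum_{i=1}^mT^{m-i}E_i$. The source
and target of this map have bigraded Hilbert series $Q$ and $Q+T^m$, and the
map raises degrees by one. Its kernel and cokernel thus have series $Q-E$
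and $Q+T^m-TE$. By \eqref{les},
$$P(Z')=(Q+T^m-TE)+XT(Q-E),$$
which is the stated formula. The $E_i$ have nonnegative coefficients, so
$E=0$ exactly when $\tau_1=\cdots=\tau_m=0$.

(b) Let $1\le i\le m$. A partial derivative maps $\mathfrak q^a$ into
$\mathfrak q^{a-1}$ for any ideal $\mathfrak q$ and $a\ge1$, hence $I_i$
into $I_{i-1}$. As $I_i\ne R$, the homology $H(I_i)$ lies in positive
degrees, and Lemma \ref{cartan} gives $\tau_i=0$. \prfend

Although it was not needed above, the resolution of \cite{FHL} can be
obtained as a single mapping cone.

\begin{cor}\label{res}
There is an exact sequence of graded $R'$-modules
$$0\to\bigoplus_{i=1}^mI_iR'(i-m-1)\xrightarrow{\ \psi\ }
\bigoplus_{i=0}^mI_iR'(i-m)\xrightarrow{\ \pi\ }I(Z')\to0,$$
where $\pi(b_0,\ldots,b_m)=\sum_ix_0^{m-i}b_i$ and
$$\psi(a_1,\ldots,a_m)=(-a_1,\ x_0a_1-a_2,\ \ldots,\ x_0a_{m-1}-a_m,\ x_0a_m).$$
Resolve each $I_iR'$ by tensoring a minimal resolution of $I_i$ with $R'$.
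Then the mapping cone of any graded lift of $\psi$ is a graded free
resolution of $I(Z')$. It is minimal if and only if
$\tau_1=\cdots=\tau_m=0$, and so always if $\chr(K)=0$.
\end{cor}
{\em Proof.} Clearly $\psi$ is injective and $\pi\psi=0$. For $i\ge1$ write
$b_i=c+x_0a$ with $c\in I_i$ and $a\in I_iR'$. Modulo the image of $\psi$ we
may replace $b_i$ by $c$ and $b_{i-1}$ by $b_{i-1}+a$. Doing so for
$i=m,\ldots,1$ moves any element into $R'\oplus I_1\oplus\cdots\oplus I_m$,
which $\pi$ maps bijectively onto $I(Z')$ by Lemma \ref{decomp}. This proves
exactness, so the cone resolves $I(Z')$. Its graded ranks are the
coefficients of the right side of \eqref{formula}. It is therefore minimal
exactly when \eqref{formula} holds, and Theorem \ref{main} applies. \prfend

\section{Applications}\label{appls}

We now look at cases where the $\tau_i$ vanish although $\chr(K)=p>0$. By
Lemma \ref{cartan} this happens if $p$ divides no exponent of $T$ occurring
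in $P(Z_1),\ldots,P(Z_m)$, for instance if $p$ exceeds them all. (The bound
in \cite[Proposition 3.1]{FHL} involves only the degrees of generators. We
do not know whether it suffices for \eqref{formula}.) In other cases one can
divide by a variable instead of differentiating, as is done for monomial
ideals in \cite{HA} and \cite[Proposition 4.4]{NV}. This gives the following
replacement for \cite[Propositions 3.2 and 3.3]{FHL}.

\begin{prop}\label{charfree}
Let $K$ have any characteristic and let $1\le i\le m$.

{\rm(a)} If the $q_l$ are coordinate points of $\pr{d-1}$, then $\tau_i=0$.

{\rm(b)} Let $Z_i'\subset\pr d$ have the same points and multiplicities as
$Z_i$. If $\tau_i=0$, then
$\Tor^{R'}(I(Z_i'),K)\to\Tor^{R'}(I(Z'_{i-1}),K)$ is zero.
\end{prop}
{\em Proof.} Suppose that $J\subset I$ are ideals, that $J$ is graded by
degree in $x_k$, and that $J:x_k\subset I$. Setting $x_k=e_k=0$ in a cycle
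$z\in C(J)$ gives a cycle $z_0\in C(J)$. Write $z-z_0=x_ka+e_k\wedge b$ with
$a$ and $b$ free of $e_k$. Then $a\in C(I)$, and $\partial(z-z_0)=0$ forces
$b=-\partial a$. Hence $z-z_0=\partial(e_k\wedge a)$ is a boundary in $C(I)$.

A nonzero linear form has multiplicity at most one at any point, so
$I_i:x_k\subset I_{i-1}$ and $I(Z_i'):x_0\subset I(Z'_{i-1})$. In (a) the
ideal $I_i$ is monomial, and we can remove $x_1,\ldots,x_d$ in turn. What
remains of $z$ is a constant in $I_i$, hence zero. In (b) we work over $R'$
and remove $x_0$. What remains is a cycle of $C(I_i)$, which is a boundary
in $C(I_{i-1})$ by hypothesis. \prfend

\begin{example}\rm
By (b), Theorem \ref{main} and Corollary \ref{res} can be applied repeatedly
along a flag of linear subspaces, once the $\tau_i$ vanish in the smallest.
By (a), this reduces the resolution of fat points with linearly independent
support to resolutions in their span. For points on a line, the ideals
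$I_0,\ldots,I_m$ in $K[\pr1]$ are principal with generators of distinct
degrees, so again the $\tau_i$ vanish. Thus the conclusions of
\cite[Examples 3.4 and 3.5]{FHL} hold in every characteristic.
\end{example}

\section{The Counterexample}\label{cex}

We begin with a pair of ideals in two variables, and then reproduce its
behavior with fat points.

\begin{example}\label{gap}\rm
In $K[y,\tilde y]$, with Koszul generators $e,\tilde e$, consider for
$n\ge2$ the cycle
$$\zeta=\partial\big((y\tilde y)^{n-1}e\wedge\tilde e\big)
=y^n\tilde y^{n-1}\tilde e-\tilde y^ny^{n-1}e.$$
Let $L=(y^n,\tilde y^n)$. The coefficients of $\zeta$ lie in $(y,\tilde y)L$.
But $\zeta$ is not a boundary in $C(L)$, because $\partial$ is injective on
$C_2(K[y,\tilde y])$ and $(y\tilde y)^{n-1}\notin L$. So the inclusion
$(y,\tilde y)L\subset L$ is nonzero on $\Tor_1$. Contrary to
\cite[Corollary 2.2]{FHL}, no lift of it to minimal resolutions has all its
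entries in the maximal ideal.
\end{example}

The first step below uses the mechanism of the counterexamples of Eisenbud
and Mazur \cite{EM}: a polynomial singular along a toric variety, one of
whose terms is a $p$th power of a power of a variable. It was noted in
\cite{HNTT} that those examples lead to inclusions of symbolic powers that
are nonzero on Tor. Here we need a map which is zero on $\Tor_0$ and nonzero
on $\Tor_1$, and the other two steps arrange this.

\medskip
\noindent{\em Proof of Theorem \ref{counter}.} Put $n=2p$.

{\em Step 1: a finite set $W$ and a form singular on it.} Let
$S=K[y,u_0,\ldots,u_p,v_0,\ldots,v_p]$. Let $V\subset\pr{2p+2}$ be the set of
points with $y=1$, all $u_k\ne0$, and $v_k=u_k^p/(u_0\cdots u_p)$ for all
$k$. Consider the form of degree $n$
$$F=y^n-\sum_{k=0}^pM_k,\qquad M_k=u_k^p\prod_{l\ne k}v_l.$$
Each $M_k$ equals 1 on $V$. So on $V$ we have $F=1-(p+1)=0$ and
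$v_l\,\partial F/\partial v_l=-p=0$. The other partial derivatives of $F$
are identically zero. Thus $F$ and its partials vanish on $V$.

A monomial $y^cu^av^b$ restricts on $V$ to $\prod_ku_k^{a_k+pb_k-|b|}$, where
$|b|=\sum_kb_k$. If this is constant, then $a_k+pb_k=|b|$ for all $k$, and
summing gives $|a|=|b|$. In that case either $a=b=0$, or $|b|\ge p$ and the
monomial has degree at least $n$. Distinct Laurent monomials in the $u_k$
are linearly independent as functions on $V$. Hence no form in $I(V)_{n-1}$
has a term in $y^{n-1}$.

Choose a finite set $W\subset V$ whose evaluation functionals on $S_{n-1}$
are a basis for the span of those of all points of $V$. Then
$I(W)_{n-1}=I(V)_{n-1}$. Multiplying by powers of $y$, we see that no form
of degree less than $n$ in $I(W)$ has a pure power of $y$ among its terms,
so
\begin{equation}\label{restrict}
I(W)\subset(y^n,u_0,\ldots,u_p,v_0,\ldots,v_p).
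\end{equation}
Moreover $u_0$ is a nonzerodivisor on $S/I(W)$, and the Hilbert function of
this ring has reached its maximum $|W|$ in degree $n-1$. So $I(W)/u_0I(W)$
is an ideal of $S/(u_0)$ containing all forms of degree $n$. By Nakayama's
lemma, $I(W)$ is generated in degrees at most $n$.

{\em Step 2: a product.} Take a second copy $\tilde S,\tilde W,\tilde F$ of
these objects, with $\tilde u_0=u_0$ and all other variables new. Let
$R=S\otimes_{K[u_0]}\tilde S$, a polynomial ring in $d=4p+5$ variables, and
let $U\subset\pr{d-1}$ be the product $W\times\tilde W$, formed in the affine
chart $u_0=1$. Then
$$I(U)=I(W)R+I(\tilde W)R.$$
Indeed, the two ideals agree on setting $u_0=1$, and $u_0$ is a
nonzerodivisor modulo each. For the ideal on the right this holds because
$S/I(W)$ and $\tilde S/I(\tilde W)$ are free over $K[u_0]$, and hence so is
their tensor product. In particular $I(U)$ is generated in degrees at most
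$n$. Also $F,\tilde F\in I(2U)$, since they and their partials vanish on $U$.

Let $e,\tilde e$ be the Koszul generators belonging to $y,\tilde y$. Setting
all other variables and Koszul generators to zero defines a chain map
$\rho:C(R)\to C(K[y,\tilde y])$. By \eqref{restrict}, it sends $C(I(U))$
into $C(L)$, where $L=(y^n,\tilde y^n)$. With $e_{u_k}$ the generator
belonging to $u_k$, put
$$\alpha=y^{n-1}e-\sum_k(M_k/u_k)\,e_{u_k},$$
and define $\tilde\alpha$ likewise. Then $\partial\alpha=F$ and
$\partial\tilde\alpha=\tilde F$, so $z=F\tilde\alpha-\tilde F\alpha$ is a
cycle in $C_1(I(2U))_{2n}$. Its image $\rho(z)$ is the cycle $\zeta$ of
Example \ref{gap}, so $z$ is not a boundary in $C(I(U))$. Therefore
\begin{equation}\label{nonzero}
H_1(I(2U))_{2n}\to H_1(I(U))_{2n}\quad\hbox{is nonzero.}
\end{equation}

{\em Step 3: adding simple points.} Choose a finite set $Y\subset\pr{d-1}$
whose evaluation functionals are a basis of the dual of $I(2U)_n$. It is
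necessarily disjoint from $U$. Take $Z'=2U+Y\subset\pr d$, so that $m=2$,
$I_1=I(U)$ and $I_2=I(2U)\cap I(Y)$. The ideal $I_2$ is zero in degree $n$,
hence in all lower degrees, while $I_1$ is generated in degrees at most $n$.
So $I_2\subset R_1I_1$. Since also $I_1\subset R_1I_0$, condition
\eqref{contain} holds.

The module $N=I(2U)/I_2$ embeds in $B=\bigoplus_{q\in Y}R/I(q)$. The
embedding is onto in degree $n$ by the choice of $Y$, and so in all higher
degrees, since $B$ is generated in degree 0. Now $H_1(N)_{2n}$ involves only
the components of $N$ of degrees $2n-2$, $2n-1$ and $2n$, so it equals
$H_1(B)_{2n}$. This is zero because each $I(q)$ is generated by linear
forms. Hence $H_1(I_2)_{2n}\to H_1(I(2U))_{2n}$ is onto, and by
\eqref{nonzero}, $\tau_2$ is nonzero on $H_1(I_2)_{2n}$. By Theorem
\ref{main}(a), the coefficients of $XT^{4p+1}$ and $X^2T^{4p+1}$ in $P(Z')$
are strictly smaller than those given by \eqref{formula}. \prfend

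\begin{remark}\rm
The introduction of \cite{FHL} raises the possibility that \eqref{contain}
always holds. Step 1 shows that this too fails in every positive
characteristic. The form $F$ lies in $I(2W)$ and has the term $y^n$, whereas
by \eqref{restrict} no element of $S_1I(W)$ has such a term.
\end{remark}

\end{document}
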